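# Location and order of the periodic-orbit singularity in the Bernoulli coupled map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi and Sano proposed to define phase transitions of extended chaotic systems by the singularities of a generalized Massieu function built from unstable periodic orbits. We determine rigorously what this definition gives for the Bernoulli coupled map lattice, in every dimension and at every coupling. At the physical point the function is analytic if and only if the coupling is subcritical. At all other couplings it is differentiable once but not twice. The definition therefore finds the Ising critical point and assigns it order two, but the singularity persists throughout the ordered phase. There it is caused by striped orbits, and its exponent is at most 4/3. In three or more dimensions the exponent is exactly 1 above an explicit coupling.

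## I. INTRODUCTION

Phase transitions of coupled map lattices (CMLs) are usually identified with a change in the number of natural measures [1]. The ordinary space-time free energy cannot detect them, because conservation of probability makes it vanish identically [2].

Takeuchi and Sano [3] proposed a way around this. They weight each unstable periodic orbit (UPO) of period $p$, in a system of $N$ sites, by $e^{-pN(q\lambda+\beta A)}$. Here $\lambda$ is the Lyapunov exponent per site and $A$ is the Ising energy per site. The resulting free energy $\Psi(q,\beta)$ is the generalized Massieu function (GMF). A transition is of order $n$ if an $n$-th derivative of $\Psi$ is singular at the physical point $(q,\beta)=(1,0)$.

They examined two models. The one-dimensional Bernoulli CML [4,5] has no transition at finite coupling. In a solvable repeller [6], a singular curve crosses the physical point as the coupling passes its critical value, and they expected such a crossing to be general. Neither model has both a transition at finite coupling and conservation of probability.

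The closest later results concern biased trajectories of the kinetic Ising model. Jack and Sollich [7] solved the chain biased by its energy. Guioth and Jack [8] studied the Curie–Weiss model biased by its activity, and found a first-order singularity at zero bias throughout the ordered phase. We know of no determination of the singular couplings, or of the order, for a short-range lattice with $d\ge2$.

Here we treat the Bernoulli CML with coupling $K\ge0$ in any dimension $d$. Let $K_c=K_c(d)$ be the Ising critical coupling, with $K_c(1)=\infty$. Let $m(h)$ be the Ising magnetization in a field $h>0$, and $a_K$ the energy per site of the zero-field plus state. Put

$$G(\beta)=\beta a_K-\Psi(1,\beta). \tag{1}$$

We prove the following statements.

**(a)** For every $K$, $\Psi$ is differentiable at $(1,0)$, and $0\le G(\beta)=o(|\beta|)$.

**(b)** For $K<K_c$, $\Psi$ is real analytic near $(1,0)$.

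**(c)** For $d\ge2$ and $K=K_c$, there is $c>0$ such that $G(\beta)\ge c\beta^2/m(\beta)$ for small $\beta>0$. In particular $G(\beta)/\beta^2\to\infty$ as $\beta\downarrow0$.

**(d)** For $d\ge2$, every $K>K_c$ and all small $\beta<0$,

$$G(\beta)\ge|\beta|^{4/3}\,\big|\ln|\beta|\big|^{-6d-14}. \tag{2}$$

If $d\ge3$ and $K>K_c(d-1)$, then moreover

$$G(\beta)\ge|\beta|\,\big|\ln|\beta|\big|^{-6d-14}. \tag{3}$$

Thus the physical point is singular exactly when $K\ge K_c$, and the singularity is always of second order. In the range of Eq. (3), statement (a) gives the exact exponent: $G(\beta)=|\beta|^{1+o(1)}$ as $\beta\uparrow0$.

Section II sets up a minimum principle and proves (a). Section III proves (b) and (c). Section IV proves (d), which is the principal result. Section V discusses the consequences. Constants $c,C>0$ depend only on $d$ and $K$.

## II. THERMODYNAMIC FORMALISM FOR THE BERNOULLI CML

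### A. Model

Take a $d$-dimensional torus $\mathbb T$ with even side lengths and $N$ sites. Site $i$ carries $x_i\in[-1,1]$ and a threshold $\Delta_i$. Its spin is $s_i=+1$ if $x_i<\Delta_i$, and $s_i=-1$ otherwise. The even and odd sublattices are updated in turn by

$$x_i\mapsto\frac{2(x_i+s_i)}{1+s_i\Delta_i}-s_i,\qquad \Delta_i\mapsto\tanh Kw_i,\qquad w_i=\sum_{j\sim i}s_j. \tag{4}$$

The case $d=2$ is Sakaguchi's model [4], and $d=1$ is the model of Refs. [3,5] with $k=2K$. Reversing one sublattice sends $(K,\beta)$ to $(-K,-\beta)$, so $K\ge0$ is no restriction.

Both branches of the map are affine, expanding and onto. Hence UPOs of even period $p$ correspond bijectively to periodic spin histories $[s]$ in which only the updated sublattice changes at each step. The branch selected by an update has inverse slope

$$\kappa(s_i|w_i)=\frac{e^{Ks_iw_i}}{2\cosh Kw_i}. \tag{5}$$

So $e^{-pN\lambda([s])}$ is a product of transition probabilities of a Markov chain. This *alternating chain* resamples the two sublattices in turn from their Ising conditional laws. Define

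$$A(s)=-\frac1N\sum_{\langle ij\rangle}s_is_j,\qquad \lambda(s)=-\frac1{2N}\sum_i\ln\kappa(s_i|w_i). \tag{6}$$

Then $\lambda([s])=p^{-1}\sum_t\lambda(s^t)$. Indeed, $s_iw_i$ sums to $-NA$ over either sublattice. Also, an update leaves $w_i$ unchanged at the updated sites, so its terms $\ln2\cosh Kw_i$ can be shared equally between the configurations before and after it. The partition function and GMF of Ref. [3] are therefore

$$Z_{q,\beta}=\sum_{[s]}e^{-N\sum_t[q\lambda(s^t)+\beta A(s^t)]},\qquad \Psi=-\lim\frac{\ln Z_{q,\beta}}{pN}. \tag{7}$$

This is a finite-range spin system in space-time. Consequently the limit exists, and it depends neither on boundary conditions nor on how $p$ and the side lengths diverge. We write $\Psi_{\mathbb T}$ for the limit $p\to\infty$ on a fixed torus.

### B. Minimum principle

Let $\nu$ be a law of spins on $\mathbb T$, with sublattice marginals $\nu_e,\nu_o$. Let $\nu_e\kappa$ be the law obtained by drawing the even spins from $\nu_e$ and then the odd spins from Eq. (5). Define $\nu_o\kappa$ likewise. With $D$ denoting relative entropy, the *cost* of $\nu$ is

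$$I(\nu)=\tfrac12D(\nu\|\nu_e\kappa)+\tfrac12D(\nu\|\nu_o\kappa)\ge0. \tag{8}$$

It is convex in $\nu$ and vanishes at the zero-field Ising measure. We have the Donsker–Varadhan type formula [9]

$$\Psi_{\mathbb T}(q,\beta)=\min_\nu\big[(q-1)\nu(\lambda)+\beta\nu(A)+I(\nu)/N\big]. \tag{9}$$

To prove it, regard $W(s_e,s_o)=e^{-N[q\lambda(s)+\beta A(s)]}$ as a matrix indexed by the two sublattices. Since $Z_{q,\beta}=\mathrm{Tr}(WW^{\mathsf T})^{p/2}$,

$$-N\Psi_{\mathbb T}=\ln\|W\|=\max_{u,v}\,\ln\sum_s\sqrt{u(s_e)}\,W(s)\sqrt{v(s_o)},$$

where $u,v$ are probability vectors. The logarithm equals $\max_\nu[\nu(\ln W)+\mathcal H(\nu)+\frac12\nu(\ln u+\ln v)]$, with $\mathcal H$ the Shannon entropy. For fixed $\nu$ the best choice is $u=\nu_e$, $v=\nu_o$. Equation (9) follows because $I(\nu)=N\nu(\lambda)-\mathcal H(\nu)+\frac12\mathcal H(\nu_e)+\frac12\mathcal H(\nu_o)$.

We shall also need the cost of a magnetic field. Let $\kappa^\eta$ be Eq. (5) with $Kw_i$ replaced by $Kw_i+\eta_i$, where $|\eta_i|\le h$. Then

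$$D(\nu\|\nu_e\kappa)\le2D(\nu\|\nu_e\kappa^\eta)+Nh^2/2, \tag{10}$$

and similarly for the other sublattice. To see this, apply the entropy inequality $P(f)\le D(P\|Q)+\ln Q(e^f)$ with $P=\nu$, $Q=\nu_e\kappa^\eta$ and $f=\sum_{i\text{ odd}}\ln(\kappa^\eta/\kappa)$. At each site, with $y=Kw_i$,

$$\sum_{s_i}\frac{(\kappa^\eta)^2}{\kappa}=\frac{\cosh(y+2\eta_i)\cosh y}{\cosh^2(y+\eta_i)}\le e^{h^2}.$$

### C. Absence of first-order transitions

Every translation-invariant zero-field Ising Gibbs state is a mixture of the plus and minus states [10]. All such states thus give the same means $\lambda_K$ and $a_K$ to the even observables in Eq. (6). Inserting the Ising measure in Eq. (9) gives $\Psi\le(q-1)\lambda_K+\beta a_K$.

For the converse, let $(q,\beta)\to(1,0)$ along a sequence and put $\varepsilon=|q-1|+|\beta|$. Choose growing tori with $|\Psi_{\mathbb T}-\Psi|=o(\varepsilon)$. By convexity the minimizers $\nu$ can be taken translation invariant. Comparison with the Ising measure gives $I(\nu)\le C\varepsilon N$.

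Fix a finite set $V$ of odd sites. The torus contains a number of disjoint even translates of $V$ that is proportional to $N$. Relative entropy with respect to a product measure is superadditive. Hence, given the even spins, the mean relative entropy of the spins in $V$ with respect to $\prod_V\kappa$ tends to zero.

By Pinsker's inequality, in any limit point of $\nu$ the odd spins are conditionally independent given the even ones, with laws (5). The same holds with parities exchanged. Every limit point is therefore a translation-invariant Gibbs state, so $\nu(\lambda)\to\lambda_K$ and $\nu(A)\to a_K$. Since $I\ge0$,

$$\Psi(q,\beta)=(q-1)\lambda_K+\beta a_K+o(\varepsilon).$$

This proves (a).

## III. ANALYSIS OF THE DISORDERED PHASE AND THE CRITICAL POINT

Write $Q_n(x)=x+[-n,n]^d$. The proof of (b) combines an argument of Martinelli and Olivieri (see Ref. [11], also for Louis's discrete-time version) with a space-time version of Ott's expansion for the equilibrium pressure [12].

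### A. Loss of memory

Let $K<K_c$. Then the central magnetization in $Q_n$ with plus boundary condition is at most $Ce^{-cn}$ [13].

Run the alternating chain on $\mathbb Z^d$ with independent uniform variables, setting an updated spin to $+1$ when its variable is below $\kappa(+|w_i)$. This coupling is monotone. For even $t$, let $\psi(t)$ be the supremum over sites of the probability that the chains started from all plus and all minus disagree there at time $t$. Comparison with finite cubes with frozen boundaries gives $\psi(t)\to0$. Moreover,

$$\psi(2t)\le|Q_n|\psi(t)^2+Ce^{-cn}. \tag{11}$$

The first term covers a disagreement in $Q_n(i)$ at time $t$ followed by one at $i$ at time $2t$. If there is no disagreement in $Q_n(i)$ at time $t$, both chains coincide there with a stationary chain. They are afterwards enclosed by the two chains in $Q_n(i)$ that start from this stationary configuration and have frozen plus and minus boundaries. The laws of these two chains stay between the minus and plus Gibbs measures of the cube, which gives the second term.

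Taking $n\asymp\ln(1/\psi(t))$ gives $\psi(2t)\le\psi(t)^{3/2}$ for large $t$. Thus $\gamma=T^d\psi(T)$ can be made arbitrarily small by a choice of even $T$.

### B. Analyticity

Divide space-time into cubic cells of side $T$. The *output* of a cell is its spin configuration at its final time. Its *neighborhood* consists of the $3^d$ cells at distance at most one in the same time slab, and its *parents* are the corresponding cells of the preceding slab.

Let $F_v$ be the sum, over the cell $v$, of the site contributions to $-N[(q-1)\lambda+\beta A]$. Both $F_v$ and the output of $v$ are determined by the outputs of the parents and the uniform variables in the neighborhood. Changing boundary conditions in Eq. (7) gives

$$-\Psi=\lim_V\frac1{|V|T^{d+1}}\ln\mathbb E\prod_{v\in V}e^{F_v},$$

where $V$ is a growing box of cells and $\mathbb E$ refers to the stationary chain.

Say that a cell *remembers* if its output is not a constant function of its parents' outputs. This event depends only on the variables in its neighborhood, and has probability at most $\gamma$.

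Starting from $v$, explore its parents, and then repeatedly the parents of each explored cell that remembers. For $3^d\gamma<1$ this stops almost surely. Let $\mathcal C_v$ be the union of the neighborhoods of $v$ and of the explored cells. It is connected, and the exploration determines $F_v$ while reading only variables in $\mathcal C_v$.

Expand $\prod_v[1+(e^{F_v}-1)]$ and group the sets $\mathcal C_v$ into connected components. By independence we obtain a gas of connected, mutually non-touching polymers $\Gamma$ with weights

$$z(\Gamma)=\sum_{\emptyset\ne Y\subset\Gamma\cap V}\mathbb E\Big[\prod_{v\in Y}(e^{F_v}-1);\ \bigcup_{v\in Y}\mathcal C_v=\Gamma\Big]. \tag{12}$$

On the event in Eq. (12), each cell of $\Gamma$ is within distance two of $Y$ or of a remembering cell of $\Gamma$. Put $n=|\Gamma|/(2\cdot5^{d+1})$. Either $|Y|\ge n$, or at least $n$ cells of $\Gamma$ remember. Among any $n$ cells, at least $n/3^d$ have disjoint neighborhoods. Hence, if $|e^{F_v}-1|\le\varepsilon\le1$,

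$$|z(\Gamma)|\le2^{|\Gamma|}\varepsilon^{n}+4^{|\Gamma|}\gamma^{n/3^d}.$$

Choose first $T$, and then a small complex neighborhood of $(1,0)$. We obtain $|z(\Gamma)|\le\theta^{|\Gamma|}$ there, with $\theta$ as small as we wish. By the Kotecký–Preiss theorem [14], the logarithm of the expectation is analytic and bounded by a constant times $|V|$. Vitali's theorem now gives (b).

### C. The critical point

Let $m_{\mathbb T}$ and $a_{\mathbb T}$ be the Ising magnetization and energy per site on $\mathbb T$ in a field $h$. The inequality of Aizenman, Barsky and Fernández [15] states that

$$m_{\mathbb T}\le h\,\partial_hm_{\mathbb T}+m_{\mathbb T}^3+m_{\mathbb T}^2\,(K\partial_K+h\partial_h)m_{\mathbb T}. \tag{13}$$

The GHS inequality gives $h\partial_hm_{\mathbb T}\le m_{\mathbb T}\le1$, and $\partial_Km_{\mathbb T}=-\partial_ha_{\mathbb T}$. Therefore $\partial_h(h/m_{\mathbb T})\le2-K\partial_ha_{\mathbb T}$, and integration yields

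$$K[a_{\mathbb T}(0)-a_{\mathbb T}(h)]\ge\frac h{m_{\mathbb T}(h)}-\frac1{\partial_hm_{\mathbb T}(0)}-2h.$$

At $K_c$ the susceptibility $\partial_hm_{\mathbb T}(0)$ diverges with the torus [16]. Insert the Ising measure with $h=\beta$ in Eq. (9). By Eq. (10) its cost is at most $N\beta^2/2$. Hence

$$G(\beta)\ge\beta^2\Big[\frac1{K_c\,m(\beta)}-\frac2{K_c}-\frac12\Big].$$

At $K_c$ we have $m(h)\to0$ as $h\downarrow0$, for all $d\ge2$ [17]. This proves (c).

## IV. ANALYSIS OF THE ORDERED PHASE

Fix $d\ge2$ and $K>K_c$, and let $m^*>0$ be the spontaneous magnetization. We construct striped trial measures for Eq. (9). Interfaces at distance $R$ raise the energy per site by at least $c/R$, while their cost will be much smaller than $R^{-2}$. Below, $h>0$ is small, and $L$ is even and large depending on $h$.

### A. A single interface

Consider the cylinder $\mathbb Z\times(\mathbb Z/L\mathbb Z)^{d-1}$, and let $\xi_n$ be the configuration of layer $n$. Let $\pi$ be its unique Ising measure in the uniform field $h$, and $\rho$ its unique Ising measure in the field $h\,\mathrm{sgn}\,n$.

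Both are Markov chains of layers. For $n\ge0$ they give the same conditional law to the layers beyond $n$, given $\xi_n$. Let $\pi_n,\rho_n$ be the laws of $\xi_n$, and put $\bar m=\pi(s_i)$. For $i$ in layer $n\ge0$, define

$$\delta_n=\bar m-\rho(s_i),\qquad S_n=L^{1-d}D(\rho_n\|\pi_n). \tag{14}$$

By the FKG inequality, $\pi$ dominates $\rho$ and $\delta_n$ is nonincreasing. The entropy $S_n$ is nonincreasing because the two chains have the same kernel.

The transition probability from $\xi$ to $\xi'$ is proportional to $e^{K\xi\cdot\xi'}$ times a function of $\xi'$. Flipping one spin of $\xi$ changes its logarithm by at most $4K$. A monotone coupling of $\rho_n$ and $\pi_n$ has on average $L^{d-1}\delta_n/2$ disagreements. Convexity of $D$ therefore gives

$$S_{n+1}\le2K\delta_n\le4K. \tag{15}$$

The plus state has finite susceptibility for every $K>K_c$ [18]. By the GHS inequality, $0\le m(h)-m^*\le Ch$. By monotone coupling, the nearest-neighbor correlation also changes by at most $Ch$. As $L\to\infty$, $\pi$ tends to the unique Gibbs state in the field $h$. Thus, for large $L$ and all neighbors $i,j$,

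$$|\bar m-m^*|\le Ch,\qquad\pi(s_is_j)\le-a_K/d+Ch. \tag{16}$$

### B. Stripes

Fix $r\ge2$. Draw a slab $(\xi_{-r},\dots,\xi_r)$ from $\rho$. Continue it by a mirror image of the same slab law, conditioned on the common layer. Repeat until there are $J$ slabs, each of which then has the original law or its mirror image. Discard the final layer and regard the result as a measure $\nu$ on a torus with $2rJ$ layers.

We claim that

$$\begin{aligned}\nu(A)&\ge a_K+\bar m(\bar m-\delta_r)/r-Ch-C/J,\\ I(\nu)/N&\le(S_{r-1}-S_r)/r+h^2/2+C/J.\end{aligned} \tag{17}$$

*Energy.* We argue as Lebowitz and Pfister did for the surface tension [19]. The field of $\pi$ bounds the absolute value of the field of $\rho$, so Lebowitz's inequality [19] gives

$$\pi(s_is_j)-\rho(s_is_j)\ge\bar m\,|\rho(s_i)-\rho(s_j)|. \tag{18}$$

Along each line across the slab, the right side sums to at least $2\bar m(\bar m-\delta_r)$. For all other bonds it is nonnegative. Together with Eq. (16) this gives the first bound. The term $C/J$ accounts for the seam where the torus is closed.

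*Cost.* The measure $\nu$ is an Ising weight with a field $|\eta_i|\le h$, multiplied by one function of each gluing layer and one function of the two seam layers. Condition on the even spins. The odd spins outside these special layers are independent with laws $\kappa^\eta$. The odd spins of each gluing layer, and those of the seam, form independent blocks. Thus $D(\nu\|\nu_e\kappa^\eta)$ is a sum over these blocks, and the seam contributes at most $CL^{d-1}$.

Consider a gluing layer $\xi$ with adjacent layers $\xi_-,\xi_+$. By spin reversal we may assume that the field there is $+h$. By the chain rule, its contribution is at most the mean conditional relative entropy of $\xi$ given $(\xi_-,\xi_+)$, taken with respect to $\pi$.

Under both $\nu$ and $\pi$, the layers $\xi_\pm$ are independent and identically distributed given $\xi$. Per unit area, the relative entropy of $\xi$ is $S_r$. That of $(\xi_-,\xi)$ is $S_{r-1}$, because $\rho$ and $\pi$ have the same forward kernel. That of the triple is therefore $2S_{r-1}-S_r$.

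The pair $(\xi_-,\xi_+)$ has relative entropy at least that of $\xi_-$, which is $S_{r-1}$. Subtracting, the conditional relative entropy is at most $L^{d-1}(S_{r-1}-S_r)$.

The other sublattice is treated identically. Equation (10), with $N=2rJL^{d-1}$, completes the proof of Eq. (17).

### C. Width of the interface

It remains to find a small $r$ for which $S_{r-1}-S_r$ is small. Put $b=\lceil\ln^2h\rceil$, and distinguish two cases.

- Case I (any $K>K_c$): $\ell=\lceil b^2h^{-1/2}\rceil$.
- Case II ($d\ge3$ and $K>K_c(d-1)$): $\ell=8b$.

We show that in either case

$$S_R+\delta_R\le Chb^d,\qquad R=\ell\,b^{2d+3}. \tag{19}$$

This is an estimate of prewetting type. Sharper ones are known in two dimensions for an interface near a wall [20]. Our iteration is related to the minimal-section arguments reviewed in Ref. [21].

Use the Edwards–Sokal coupling: each bond between equal spins is independently open with probability $1-e^{-2K}$. For a field $\eta$, write $\eta(\mathcal C)$ for its sum over a cluster $\mathcal C$. The bond configuration has weight

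$$\prod_{\text{open bonds}}(e^{2K}-1)\prod_{\mathcal C}2\cosh\eta(\mathcal C).$$

Given the bonds, cluster spins are independent with means $\tanh\eta(\mathcal C)$. All clusters on the cylinder are finite. Distances and diameters refer to the maximum norm.

Call $x$ *good* if the open bonds in $Q_b(x)$ have a cluster that touches all faces and contains every open path in $Q_b(x)$ of diameter at least $b$. Otherwise call $x$ *bad*. Let $\phi_Q^\tau$ be the zero-field random-cluster measure in $Q$ with boundary condition $\tau$. We use two known estimates, valid for every $K>K_c$, uniformly in $\tau$, and for all large $b$:

$$\phi^\tau_{Q_{2b}(x)}(x\text{ is bad})\le e^{-cb}, \tag{20}$$

$$\phi^\tau_{Q_{4b}(x)}(x\text{ is connected to distance }2b)\ge m^*-e^{-cb}. \tag{21}$$

For $d\ge3$, Eq. (20) is due to Pisztora and Bodineau [22], in the form stated in Ref. [18]. Equation (21) follows from the ratio weak mixing proved in Ref. [18] and monotonicity in $\tau$. For $d=2$, both follow from exponential decay of dual connections [23].

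For good $x$, let $\chi_x$ be the spin of its crossing cluster. For bad $x$, put $\chi_x=0$. Call a cluster *large* if its diameter is at least $2b$, and *small* otherwise. The definitions have three immediate consequences:

- Neighboring good sites have intersecting crossing clusters, hence equal $\chi$.
- The crossing cluster of a good site is part of a large cluster.
- If $x$ is good and belongs to a large cluster, then $s_x=\chi_x$.

For $x$ in layer $n$, define

$$\epsilon_n=\rho(x\text{ is bad}),\qquad E_n=\ell\epsilon_n+\sum_{|n'-n|\le\ell}\epsilon_{n'}.$$

Note that $e^{-cb}$ is smaller than any fixed power of $h$, and that $hb^C\to0$.

**Step 1: entropy controls bad sites.** Represent the field of $\pi$ by ghost bonds. Condition on all bonds outside $Q_{2b}(x)$, including the ghost bonds of outside sites. Summing over the remaining ghost bonds multiplies each weight by a number in $[1,e^{2h|Q_{2b}|}]$. By Eq. (20), the conditional probability that $x$ is bad is at most $2e^{-cb}$.

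Color the sites of layers $r+b,\dots,r+v$ with $Cb^d$ colors, so that the cubes $Q_{2b}$ of one color are disjoint. Successive conditioning gives, for each color class $X$,

$$\ln\pi\big(e^{\#\{\text{bad sites in }X\}}\big)\le Ce^{-cb}|X|.$$

For $r\ge1$, the joint laws of spins and bonds in layers $n\ge r$ have relative entropy $L^{d-1}S_r$. Apply the entropy inequality to each color and sum. This gives

$$\sum_{n=r+b}^{r+v}\epsilon_n\le Cb^dS_r+Cve^{-cb}. \tag{22}$$

**Step 2: bad sites control the minus phase.** We prove that for $x$ in layer $n\ge2\ell$,

$$\rho(\chi_x\ne1)\le Ce^{-cb}+Cb^dE_n. \tag{23}$$

*Case I.* Let $B=Q_\ell(x)$ and $U=\sum_{i\in B}s_i$. Let $\rho'$ be $\rho$ with the field removed in $B$. Its field is at least $h\,\mathrm{sgn}(n'-n)\mathbf 1_{B^c}$, which is odd under reflection in layer $n$. FKG and symmetry give $\rho'(U)\ge0$. By Jensen's inequality,

$$\rho(e^{-hU})=1/\rho'(e^{hU})\le1. \tag{24}$$

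Put $\theta=1/(8|Q_b|)$, and let $\mathcal N$ count the sites $y\in B$ with $\chi_y\ne-1$. Suppose that $\mathcal N\le\theta|B|$.

Then at least $3|B|/8$ sites of $Q_{\ell-b}(x)$ have $\chi=-1$. Each lies within distance $b$ of a minus site in a large cluster, so $B$ contains at least $3\theta|B|$ such minus sites. It contains at most $\mathcal N$ plus sites in large clusters. Large clusters therefore contribute at most $-2\theta|B|$ to $U$.

Given the bonds and the spins of the large clusters, a site in a small cluster has mean spin at most $h(2b)^d\le\theta$. The conditional mean of $U$ is thus at most $-\theta|B|$. Conditional Jensen and Eq. (24) give

$$\rho(\mathcal N\le\theta|B|)\le e^{-h\theta|B|}\le e^{-b^2/32},$$

where we used $|B|/|Q_b|\ge(\ell/2b)^2$.

If $\chi_x=-1$ and $\chi_y\ne-1$, every lattice path from $x$ to $y$ contains a bad site. Take a path that moves first within layer $n$ and then across the layers. This event then has probability at most $CE_n$. Markov's inequality gives $\rho(\chi_x=-1,\ \mathcal N>\theta|B|)\le CE_n/\theta$. Adding $\rho(\chi_x=0)=\epsilon_n$ proves Eq. (23).

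*Case II.* We use van Beijeren's folding [24], first on finite cylinders symmetric about layer $n$, and then pass to the limit. Let $\bar j$ be the reflection of $j$ in that layer, and put $\sigma_j^\pm=(s_j\pm s_{\bar j})/2$. Then

$$s_js_k+s_{\bar j}s_{\bar k}=2(\sigma_j^+\sigma_k^++\sigma_j^-\sigma_k^-).$$

Layer $n$ couples only to $\sigma^+$, and the field on $\sigma_j^+$ is $\eta_j+\eta_{\bar j}\ge0$. Condition on the set where $\sigma^+\ne0$. These spins and layer $n$ then form a ferromagnet with nonnegative fields.

In its Edwards–Sokal coupling, the spins and bonds within layer $n$ have the same joint law as in ours. These bonds dominate the free, zero-field random-cluster measure of a cube in the $(d-1)$-dimensional layer, which is supercritical by assumption.

Apply Eq. (20), in dimension $d-1$, to concentric cubes of all radii from $b$ to $k_1=b+\lceil b/h\rceil$. When all are good, their crossing clusters are connected. Hence, with probability at least $1-Ce^{-cb}$, an open path in the layer joins $Q_b(x)$ to distance $k_1$ from $x$.

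The cluster of this path has total field at least $b$. It is therefore plus with conditional probability at least $1-e^{-2b}$. If in addition all sites of $Q_b(x)$ in layer $n$ are good, then $\chi_x=1$. Thus $\rho(\chi_x\ne1)\le Ce^{-cb}+Cb^{d-1}\epsilon_n$, which implies Eq. (23).

**Step 3: the magnetization.** Let $n\ge2\ell$. A small cluster containing $x$ lies in the positive field and has nonnegative mean spin. Hence

$$\rho(s_x)\ge\rho(x\text{ is in a large cluster})-2\rho(\chi_x\ne1).$$

Let $\mathcal O$ be the event that all sites at distance $6b$ from $x$ are good. It does not depend on the bonds of $Q_{4b}(x)$, and $\rho(\mathcal O^c)\le Cb^dE_n$. On $\mathcal O$, the crossing clusters of these sites are all connected.

Delete the bonds of $Q_{4b}(x)$. On $\mathcal O$, at most one remaining cluster both meets $Q_{4b}(x)$ and leaves $Q_{7b}(x)$. Now restore any configuration of the deleted bonds. Since $\ln\cosh$ is 1-Lipschitz, the product of $\cosh\eta(\mathcal C)$ over the clusters meeting $Q_{4b}(x)$ is within a factor $e^{h|Q_{7b}|}$ of a number independent of that configuration.

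The conditional law of the deleted bonds is thus within a factor $e^{2h|Q_{7b}|}$ of some $\phi^\tau_{Q_{4b}(x)}$. By Eq. (21),

$$\rho(x\text{ is in a large cluster})\ge m^*-Chb^d-Cb^dE_n.$$

Combining this with Eqs. (16) and (23) gives

$$\delta_n\le Chb^d+Cb^dE_n. \tag{25}$$

**Step 4: iteration.** Put $u=\ell b^{2d+1}$ and average Eq. (25) over $r+2\ell\le n<r+2\ell+u$. By Eq. (22), the sum of $E_n$ over this range is at most $C\ell(b^dS_r+ue^{-cb})$. Since $\delta_n$ is nonincreasing,

$$\delta_{r+2u}\le Chb^d+CS_r/b.$$

For small $h$, Eq. (15) then gives $S_{r+2u+1}\le Chb^d+S_r/2$.

Start from $S_1\le4K$ and iterate $b$ times, obtaining $S\le Chb^d$. One further application bounds $\delta$. All this takes fewer than $R=ub^2$ layers, which proves Eq. (19).

### D. The singularity

By Eq. (19), some $r\in(R,2R]$ satisfies $S_{r-1}-S_r\le Chb^d/R$. For this $r$ we also have $\bar m(\bar m-\delta_r)\ge c$. In both cases $hR\to0$ as $h\to0$.

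Insert Eq. (17) in Eq. (9) and let $J,L\to\infty$. For every $\beta<0$ and every small $h$,

$$G(\beta)\ge\frac{c|\beta|}R-Ch^2-\frac{Chb^d}{R^2}. \tag{26}$$

In Case I, $R\asymp h^{-1/2}b^{2d+5}$, so the last term is $O(h^2)$. Choose $h=|\beta|^{2/3}\,|\ln|\beta||^{-3d-7}$. Then

$$G(\beta)\ge|\beta|^{4/3}\Big[c\,\big|\ln|\beta|\big|^{-(11d+27)/2}-C\,\big|\ln|\beta|\big|^{-6d-14}\Big].$$

The first term dominates as $\beta\uparrow0$, which gives Eq. (2).

In Case II, $R=8b^{2d+4}$. Choosing $h=\beta^2$ gives

$$G(\beta)\ge c|\beta|\,\big|\ln|\beta|\big|^{-4d-8}-C\beta^2,$$

which implies Eq. (3). This completes the proof of (d).

## V. DISCUSSION

For the Bernoulli CML, the definition of Ref. [3] gives the correct threshold and a definite order. The first singular coupling is exactly the Ising critical point, and the order is two in every dimension $d\ge2$. This does not require the equilibrium specific heat to diverge. For $d=1$, statement (b) proves the regularity at every finite coupling that was argued in Ref. [3].

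The crossing picture suggested by the repeller fails, however. The physical point does not become regular again above $K_c$. A singular GMF therefore marks the whole coexistence region, and a transition point should be identified with the boundary of the set of singular couplings.

This persistence has no counterpart in the zero-field equilibrium free energy, which is analytic in $K$ for $K>K_c$ [12]. An equilibrium ensemble pays a surface tension for each interface. A long orbit pays only for keeping the interfaces apart, and Eq. (17) shows that this can be far cheaper.

The same estimate describes the anomalous UPO distribution directly. Consider the rate function $\mathcal I(a)=\sup_\beta[\Psi(1,\beta)-\beta a]$ of the orbit-averaged energy. By (a), it is positive for $a\ne a_K$. By Eq. (26),

$$\mathcal I(a_K+y)\le Ch^2+Chb^d/R^2\qquad\text{for }0<y\le c/R.$$

Hence $\mathcal I(a_K+y)\le y^4|\ln y|^C$ for small $y>0$ and every $K>K_c$. In the range of Eq. (3) it vanishes faster than every power of $y$. The quadratic Landau form is thus invalid throughout the ordered phase.

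Several questions remain open. We have found the exact exponent of $G$ only for $d\ge3$ and $K>K_c(d-1)$, and we do not claim that $4/3$ is optimal elsewhere. The singularity has been established along the $\beta$ axis. Whether the Lyapunov spectrum $\Psi(q,0)$ is itself singular at $q=1$ is not decided here. Finally, the minimum principle uses detailed balance, so irreversible lattices such as those of Ref. [1] may behave differently.
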